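\documentclass[twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Cs}{\mathrm{C}_*}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\tCH}{\widetilde{\mathrm{CH}}{}}
\newcommand{\Cor}{\mathrm{Cor}_k}
\newcommand{\tCor}{\widetilde{\mathrm{Cor}}_k}
\newcommand{\tc}{\tilde{\mathrm{c}}}
\newcommand{\Ic}{\mathrm{I}\tilde{\mathrm{c}}}
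\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Lifting finite correspondences to finite MW-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work over a perfect field. We show that a finite correspondence from a smooth quasi-projective scheme to a smooth proper scheme lifts to a finite MW-correspondence if and only if its Chow class lifts to the Chow-Witt group. For an affine source and any smooth target, liftability is invariant under homotopy. For proper targets, the Suslin complex of finite MW-correspondences needs no sheafification. In characteristic not $2$, this computes MW-motivic cohomology and its comparison with ordinary motivic cohomology by explicit complexes. Counterexamples show that the geometric hypotheses cannot be dropped.
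\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field. Calm\`es and Fasel \cite{CF} refined Voevodsky's category $\Cor$ of finite correspondences to a category $\tCor$ in which cycles carry symmetric bilinear forms. Write $\tc(X)=\tCor(-,X)$ and $\Ztr(X)=\Cor(-,X)$, and let $\Cs$ denote the Suslin complex. They define the MW-motivic cohomology groups $\HH^{p,q}_{\mathrm{MW}}(Y,\Z)$ as the Zariski hypercohomology of $\tilde\Z(q)=\Cs\tc(\gm^{\wedge q})[-q]$. Their comparison with ordinary motivic cohomology consists of an exact sequence of Zariski sheaves
\begin{equation}\label{eq:ses}
0\to \Ic(X)\to\tc(X)\to\Ztr(X)\to 0
\end{equation}
and a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to \HH^{p,q}_{\mathrm I}(Y,\Z)\to \HH^{p,q}_{\mathrm{MW}}(Y,\Z)\to \HH^{p,q}(Y,\Z)\to \HH^{p+1,q}_{\mathrm I}(Y,\Z)\to\cdots
\end{equation}

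These are statements about sheaves. They do not say which finite correspondences on a given scheme $Y$ admit a bilinear refinement, nor which cohomology classes are represented by correspondences. We answer both questions for proper targets and quasi-projective sources. Let $\Ob(Y,X)$ be the cokernel of $\tCor(Y,X)\to\Cor(Y,X)$.

\begin{mainthm}\label{thm:A}
Let $X$ and $Y$ be smooth, with $X$ of dimension $d$.
\begin{enumerate}
\item Suppose that $Y$ is quasi-projective and $X$ is proper. There is an exact sequence
\begin{multline*}
0\to\Ic(X)(Y)\to\tCor(Y,X)\to\Cor(Y,X)\\
\to \HH^{d+1}(Y\times X,\bI^{d+1}(\omega_X))\to \HH^{d+1}(Y\times X,\KMW_d(\omega_X))\to 0,
\end{multline*}
and the cycle class induces an isomorphism
\[
\Ob(Y,X)\simeq\operatorname{coker}\bigl(\tCH^d(Y\times X,\omega_X)\to\CH^d(Y\times X)\bigr).
\]
\item Suppose either that $X$ and $Y$ are as in \emph{(1)}, or that $Y$ is affine and $X$ is arbitrary. Then $\Ob(Y,X)\simeq\Ob(Y\times\A^n,X)$ for all $n$, and there is an exact sequence
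\begin{multline*}
\cdots\to \HH_n\Cs\Ic(X)(Y)\to \HH_n\Cs\tc(X)(Y)\to \HH_n\Cs\Ztr(X)(Y)\to\cdots\\
\cdots\to \HH_0\Cs\tc(X)(Y)\to \HH_0\Cs\Ztr(X)(Y)\to\Ob(Y,X)\to0.
\end{multline*}
\item For every $X$, the sequence \eqref{eq:ses} and the sequence obtained from it by applying $\Cs$ are Zariski-locally exact.
\end{enumerate}
\end{mainthm}

Part (3) is the statement of \cite{CF}. The argument given there trivializes a line bundle after deleting the singular locus of a semi-local scheme, and then uses exactness of $\Cs$ on sheaves. Neither step is automatic, so we prove (3) independently. Our lifts are allowed to have a larger support than the given correspondence, with forms of rank zero on the additional components.

\begin{mainthm}\label{thm:B}
Let $Y$ be smooth and quasi-projective, and let $F$ be one of $\Ic$, $\tc$, $\Ztr$.
\begin{enumerate}
\item If $X$ is smooth and proper, then $\HH_n\Cs F(X)(Y)\to\mathbb H^{-n}_{\mathrm{Zar}}(Y,\Cs F(X))$ is an isomorphism for all $n\geq0$.
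\item If $X$ is smooth and projective of dimension $d$, then $\tCH^d(Y\times X,\omega_X)$ is the quotient of $\tCor(Y,X)$ by $\A^1$-homotopy.
\item If $\operatorname{char}k\neq2$, $q\geq0$ and $p\leq 2q$, then
\[
\HH^{p,q}_{\mathrm{MW}}(Y,\Z)\simeq \HH_{2q-p}\bigl(\tc((\PP^1)^{\wedge q})(Y\times\Delta^\bullet)\bigr).
\]
In this range, \eqref{eq:les} is the sequence of Theorem \ref{thm:A}(2) for the direct summand $(\PP^1)^{\wedge q}$ of $(\PP^1)^q$.
\end{enumerate}
\end{mainthm}

The coefficients are integral, and no resolution of singularities is used. Section \ref{sec:examples} contains three counterexamples. Theorem \ref{thm:A}(2) fails for $Y=\PP^2$ and $X=\PP^1\times\A^1$. Theorem \ref{thm:B} fails for a proper non-projective $Y$. Finally, in contrast with Theorem \ref{thm:A}(2), Theorem \ref{thm:B}(1) fails for an affine $Y$ and $X=\gm^3$. Thus the complex $\tilde\Z(3)$ itself needs sheafification even on affine schemes, and the change from $\gm$ to $\PP^1$ is necessary. We do not identify $\Ob(Y,X)$ cohomologically when $X$ is not proper.

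We close with related work. The comparison of the two motivic cohomologies at the level of spectra is due to Bachmann and Bachmann-Fasel \cite{Ba,BF}; see also \cite{Be}. Bachmann and Yakerson \cite{BY} give a Bloch-type complex for MW-motivic cohomology. Their moving lemma concerns proper intersection with faces, on affine schemes with trivial canonical bundle, and their general formula uses hypercohomology. We follow them in treating the cohomology of a support above its codimension separately. For $F=\Ztr$, Theorem \ref{thm:B}(1) belongs to the duality theory of Friedlander and Voevodsky \cite{FV}, which rests on the moving lemma of Friedlander and Lawson \cite{FL}. That theory assumes resolution of singularities, or inverts the characteristic \cite{Ke}.

Several ideas in the proofs come from elsewhere. Section \ref{sec:affine} develops Quillen's trick \cite{Qu}. Section \ref{sec:moving} is a variant of \cite{FL} in which excision replaces transfers, as in Levine's work \cite{Le}. Ross \cite{Ro} adapted \cite{FL} to cohomology with quasi-finite supports in $\A^q$ over affine or projective schemes, and Schreieder \cite{Sc} moves supports on schemes with a smooth compactification. Section \ref{sec:descent} combines Bloch's subdivisions \cite{Bl} with Tevelev's use of the Hilbert scheme \cite{Te}. Kai \cite{Ka} also uses subdivisions to obtain equidimensionality, on affine schemes.

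\subsection*{Conventions}
Schemes are separated and of finite type over $k$. The schemes $X$ and $Y$ are smooth, and we may and do assume that they are connected, of dimensions $d$ and $m$. In characteristic $2$, the groups $\tCor(Y,X)$ are defined by the same formula as in \cite{CF}. Fibres are geometric fibres.

For a presheaf $G$ we put $\Cs G=G(\Delta^\bullet\times-)$. For a bounded below complex of presheaves $K$, the complex $\Cs K$ is the direct sum total complex. Writing $K$ as the union of its truncations gives two facts. If $\Cs G(k)$ is acyclic for every cohomology presheaf $G$ of $K$, then $\Cs K(k)$ is acyclic. If these presheaves are homotopy invariant, then $K\to\Cs K$ is a quasi-isomorphism.

\section{Cohomology with finite supports}\label{sec:supports}

Let $\bI^{*+1}$ be the kernel of the epimorphism $\KMW_*\to\KM_*$. Throughout, $\bM_*$ is one of the homotopy modules $\bI^{*+1}$, $\KMW_*$, $\KM_*$. We use the following standard facts; see \cite[Chapter 5]{Mo}, \cite[\S3]{CF}, \cite{Fe} and \cite{DJK}.
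\begin{enumerate}
\item[(M1)] For $V$ smooth, $Z\subset V$ closed and $\mathcal L$ a line bundle, the groups $\HH^j_Z(V,\bM_n(\mathcal L))$ are homotopy invariant. They are computed by the Rost-Schmid complex, whose term of degree $j$ is the sum of twisted groups $\bM_{n-j}(k(z))$ over $z\in Z\cap V^{(j)}$. In particular, every class of degree $j$ comes from a closed subset of $Z$ of codimension at least $j$ in $V$.
\item[(M2)] These groups are modules over the cohomology of $\KMW_*$. They have push-forwards for supports which are finite over the target, and the base change and projection formulas hold.
\end{enumerate}

If $k'/k$ is an extension of finite fields of odd degree $e$, its trace form is $e\langle1\rangle$. Restriction to $k'$ followed by transfer is then multiplication by $e$. Hence a class vanishes if it vanishes over an extension of $3$-power degree and over one of $5$-power degree. We call this the \emph{transfer argument}.

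\begin{defin}
Put $\bM=\bM_d(\omega_X)$. For $i\in\Z$, let
\[
\RR^i_X(Y)=\varinjlim_T \HH^{d+i}_T(Y\times X,\bM),
\]
where $T$ runs through all closed subsets of $Y\times X$ which are finite over $Y$.
\end{defin}

This is a presheaf in $Y$. By (M1) it vanishes for $i<0$, and for $i=0$ only the components of $T$ which dominate $Y$ contribute. Thus $\RR^0_X$ is $\Ic(X)$, $\tc(X)$ or $\Ztr(X)$, according to the choice of $\bM_*$. Since $\KM_d$ has no cohomology in degree $d+1$, we have an exact sequence of presheaves
\begin{equation}\label{eq:five}
0\to\Ic(X)\to\tc(X)\to\Ztr(X)\to \RR^1_X(-;\bI^{*+1})\to \RR^1_X(-;\KMW_*)\to0.
\end{equation}

Choose an injective resolution $\cI$ of $\bM$ on the Nisnevich site of smooth $k$-schemes with a morphism to $X$. Its terms are flasque on each such scheme. Put
\[
\cC(Y)=\bigcup_T\Gamma_T(Y\times X,\cI),
\]
with $T$ as above. Then $\cC$ is a complex of presheaves and $\HH^{d+i}\cC=\RR^i_X$.

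\section{Correspondences from affine schemes}\label{sec:affine}

In this section, $X$ is any smooth scheme.

\subsection{Complete intersections}

Let $B$ be smooth of dimension $n$, with trivialized tangent bundle. Let $\beta\in\RR^i_X(B)$ be represented by a class whose support lies over a closed subset $D\subset B$. Let $S$ be smooth, and let $F:S\times B\to\A^n$ be a morphism whose zero scheme $V(F)$ meets $S\times D$ in a subset finite over $S$. If $\theta\in \HH^n_{\{0\}}(\A^n,\KMW_n)$ is the Thom class, we set
\[
F^\sharp\beta=(\mathrm{pr}_{S\times X})_*(F^*\theta\cdot\beta)\in\RR^i_X(S).
\]
A decomposition of $V(F)\cap(S\times D)$ into open and closed pieces decomposes $F^\sharp\beta$ into a sum of contributions. We need two rules.
\begin{enumerate}
\item[(C1)] Suppose that the graph of $s:S\to B$ is an open and closed subscheme of $V(F)$. By the projection formula, it contributes $\langle u\rangle s^*\beta$. Here $u\in\OO(S)^\times$ is the Jacobian of $F$ along the graph, up to signs depending only on $n$.
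\item[(C2)] Suppose that $F_t$ depends polynomially on $t\in\A^1$. Suppose that an open and closed piece of the family $V(F_t)\cap(S\times D)$ stays inside a fixed closed subset of $S\times B$ which is finite over $S$. Then its contributions at $t=0$ and $t=1$ are equal. This follows from base change and homotopy invariance with a fixed support.
\end{enumerate}

\begin{lem}\label{lem:psi}
Let $Y=\operatorname{Spec}A$ have dimension $m\geq1$ and trivial tangent bundle, and let $0\neq a\in A$. There is a morphism $\Psi=(\Psi_1,\dots,\Psi_m):Y\times Y\to\A^m$ such that:
\begin{enumerate}[(i)]
\item $V(\Psi)$ is the disjoint union of the diagonal $\Dg$ and a closed subscheme $\Lambda$;
\item $(\mathrm{pr}_1,\Psi):Y\times Y\to Y\times\A^m$ is finite;
\item if $C=V(\Psi_1,\dots,\Psi_{m-1})$, then $C\cap(Y\times V(a))$ is finite over the first factor.
\end{enumerate}
\end{lem}

\begin{proof}
We start with an observation. If an $A$-algebra $O$ is finite over $A[x_1,\dots,x_r]$ and $\psi_1,\dots,\psi_r\in O$, then $O$ is finite over $A[x_1^N+\psi_1,\dots,x_r^N+\psi_r]$ for large $N$. Indeed, choose module generators $w_i$ and write $\psi_jw_i=\sum_l p_{ijl}(x)w_l$. If $N$ exceeds the degrees of all $p_{ijl}$, induction on the degree shows that the elements $x^\nu w_i$ with all $\nu_j<N$ are generators.

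Choose a Noether normalization $(x_1,\dots,x_m):Y\to\A^m$ such that $(x_1,\dots,x_{m-1})$ is finite on $V(a)$. Let $\psi_1,\dots,\psi_m$ be functions vanishing on $\Dg$ which give a basis of its conormal bundle. Put
\[
\Psi_j(y,y')=\psi_j(y,y')+(x_j(y')-x_j(y))^N.
\]
For $N\geq2$, (i) follows from Nakayama's lemma. For large $N$, (ii) and (iii) follow from the observation, applied to $Y\times Y$ and to $Y\times V(a)$.
\end{proof}

\subsection{Homotopy invariance and local vanishing}

\begin{prop}\label{prop:affine}
If $i\geq1$ and $Y$ is affine, then $\RR^i_X(Y)\to\RR^i_X(Y\times\A^1)$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to show, for all affine $Y$, that the restrictions $\beta_0$ and $\beta_1$ of any $\beta\in\RR^i_X(Y\times\A^1)$ agree \cite[Lemma 2.16]{MVW}. We may replace $Y$ by the total space of a vector bundle, of which it is a retract. So we may assume that $Y=\operatorname{Spec}A$ has trivial tangent bundle and that $m\geq1$.

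Put $B=Y\times\A^1$, with coordinate $\lambda$ on $\A^1$. Since $i\geq1$, (M1) shows that $\beta$ has a representative supported over $D=V(f)$, for some $f\in A[\lambda]$ of degree $n\geq1$. Apply Lemma \ref{lem:psi} to the leading coefficient $a$ of $f$. Choose a function $e$ on $Y\times Y$ which is $1$ on $\Dg$ and $0$ on $\Lambda$, and put
\[
F_t=(\Psi,\lambda-te):Y\times B\to\A^{m+1}.
\]
The scheme $V(F_t)$ is the disjoint union of the graph of $y\mapsto(y,t)$ and the fixed scheme $\Lambda\times\{0\}$. The Jacobian along the graph does not depend on $t$. By (C1) and (C2),
\[
F_1^\sharp\beta-F_0^\sharp\beta=\langle u\rangle(\beta_1-\beta_0).
\]

It remains to show that $F_\epsilon^\sharp\beta=0$ for $\epsilon\in\{0,1\}$. Put $z=\Psi_m$ and $\Phi=\lambda-\epsilon e+z^N$. By (C2), $F_\epsilon^\sharp\beta=(\Psi,\Phi)^\sharp\beta$. We claim that, for large $N$, the scheme
\[
V(\Psi_1,\dots,\Psi_{m-1},\Phi)\cap(Y\times D)\simeq V\bigl(f(\epsilon e-z^N)\bigr)\subset C
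\]
is finite over $Y$. Granting this, (C2) allows us to deform $\Psi_m$ linearly to the constant $1$. The zero scheme is then empty, so the class is zero.

By (ii), $\OO(C)$ is a finite $A[z]$-module. By (iii), there is a monic polynomial $p\in A[z]$ such that $p=ab$ in $\OO(C)$ for some $b$. Here $a$, like $f$, is pulled back from the second factor. Therefore
\[
b\,f(\epsilon e-z^N)=\pm p(z)z^{Nn}+\sum_{l<n}b_lz^{Nl},
\]
with $b_l\in\OO(C)$ independent of $N$. Represent the $b_l$ by matrices over $A[z]$ on a set of generators. For large $N$, the matrix of the right-hand side has monic determinant, up to sign. This determinant annihilates $\OO(C)/(bf(\epsilon e-z^N))$, which proves the claim.
\end{proof}

\begin{prop}\label{prop:local}
For $i\geq1$, every section of $\RR^i_X$ vanishes Zariski-locally.
\end{prop}

\begin{proof}
Let $\gamma\in\RR^i_X(Y)$ and let $y\in Y$ be a closed point. If $m=0$, then $\gamma=0$ by (M1). Otherwise, shrink $Y$ so that Lemma \ref{lem:psi} applies, with $\gamma$ supported over $D=V(a)$.

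The scheme $C\cap(Y\times D)$ has finitely many points over $y$. Change $\Psi_m$ by an element of the square of the ideal of $\Dg$, so that it is nonzero at those of these points which are not on $\Dg$. Properties (i) and (iii) still hold. Over some neighbourhood $S$ of $y$, the new $\Lambda$ does not meet $S\times D$. By (C1), $\Psi^\sharp\gamma=\langle u\rangle\gamma|_S$. Deforming $\Psi_m$ to $1$ and using (C2), we see that this class is zero.
\end{proof}

\section{A moving lemma}\label{sec:moving}

Fix a closed subset $X'\subset X$, an open subset $U\subset X$, and a projective scheme $P$ containing $U$ as an open subscheme. Let $E\subset\cI$ be the subcomplex of sections supported over $X'$. It consists of flasque Nisnevich sheaves.

Let $B$ be smooth and dense open in a projective scheme $\bar B$. In this section, $m$ denotes the dimension of $B$, assumed pure. For $S$ smooth and $Z\subset S\times\bar B\times P$ closed, let $E_Z$ be the complex of sections of $E$ over $S\times B\times U$ with support in $Z$. If $T\subset Z$ is closed, then $E_Z/E_T$ is the complex of sections over the complement of $T$ with support in $Z$.

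\subsection{General position}

Let $Q=\PP^1\times\bar B\times P\times\bar B$, with points $(\lambda,b,x,b')$, and put
\[
p(\lambda,b,x,b')=(\lambda,b,x),\qquad q(\lambda,b,x,b')=(b',x),\qquad \Dg=\{\lambda=0,\ b=b'\}.
\]
We identify $\Dg$ with $\bar B\times P$. We keep the letters $p$, $q$, $\Dg$ after taking products with $S$. Given a closed subscheme $\Gamma\subset Q$, we write $\tilde Z=(S\times\Gamma)\cap q^{-1}(Z)$.

\begin{lem}\label{lem:general}
There is a finite open cover $\Omega_1,\dots,\Omega_r$ of $B\times P$ with the following property. Let $\Omega$ be one of its members, and let $Z\subset S\times\bar B\times P$ be closed, with fibres over $S$ of dimension at most $m$. Then there is a closed subscheme $\Gamma\subset Q$ containing $\Dg$, such that $p|_\Gamma$ is \'etale along $\Omega\subset\Dg$, and:
\begin{enumerate}
\item[(G1)] $\tilde Z\setminus\Dg$ is quasi-finite over $S\times\PP^1\times\bar B$, via $(s,\lambda,b)$.
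\end{enumerate}
Suppose in addition that $S=\operatorname{Spec}k$, that no component of $Z$ maps to a point of $P$, and that $T\subset Z$ is a closed subset of dimension less than $m$ containing $Z\setminus(B\times P)$. Then we can also require:
\begin{enumerate}
\item[(G2)] the following three sets are quasi-finite over $\bar B$, via $b$: the set $\tilde T\setminus\Dg$; the set of points of $\tilde Z\setminus(\tilde T\cup\Dg)$ where $p|_\Gamma$ is not \'etale; and the set of pairs of distinct points of $\tilde Z\setminus\Dg$ with the same image under $p$.
\end{enumerate}
If $k$ is finite, $\Gamma$ is only asserted to exist over every sufficiently large finite extension.
\end{lem}

\begin{proof}
Let $L$ be very ample on $Q$ and let $\cJ$ be the ideal of $\Dg$. Choose $e$ such that $\cJ\otimes L^e$ and $\cJ^2\otimes L^e$ are globally generated. For a closed point $\xi\in B\times P$, choose $F_0\in \HH^0(\cJ\otimes L^e)^m$ whose differential in $b'$ is invertible at $\xi$. Choose also $s_0\in \HH^0(L)$ nonzero at $\xi$. Let $\Omega\subset B\times P$ be the open set where both conditions hold. Finitely many such sets cover $B\times P$.

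We take $\Gamma=V(F)$ for a general point $F$ of the affine space
\[
\Pi=s_0^{e'}F_0+\HH^0(\cJ^2\otimes L^{e+e'})^m.
\]
For every $F\in\Pi$, the map $p|_\Gamma$ is \'etale along $\Omega$. Put $t=\dim(S\times\PP^1\times\bar B)+1$ and take $e'\geq4t$. Forms of degree $e'$ separate $1$-jets at any $2t$ distinct geometric points. Hence $\Pi$ maps onto the product of the spaces of $1$-jets at any $2t$ distinct geometric points of $Q\setminus\Dg$.

Each of the four sets in (G1) and (G2) has the following form. There is a base $\Theta$ of dimension less than $t$, namely $S\times\PP^1\times\bar B$ or $\bar B$. Over it there is a family of \emph{candidates}, independent of $F$, with fibres of dimension at most $c$. A candidate is a point or a pair of points of $Q\setminus\Dg$. It belongs to the set if the $1$-jets of $F$ there satisfy a closed condition of codimension $c$. The four cases are as follows.
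\begin{itemize}
\item For (G1), the candidates are the points of $Z_s$, the condition is $F=0$, and $c=m$.
\item For $\tilde T$, they are the points of $\PP^1\times T$, the condition is $F=0$, and $c=m$.
\item For the non-\'etale points, they are the points of $\PP^1\times(Z\setminus T)$. Here $b'\in B$, the condition is $F=\det d_{b'}F=0$, and $c=m+1$.
\item For the pairs, they are the off-diagonal points of $\PP^1\times(Z\times_PZ)$, the condition is that $F$ vanishes at both points, and $c=2m$. Indeed, the fibres of $Z\to P$ have dimension less than $m$, so $\dim Z\times_PZ\leq2m-1$.
\end{itemize}

Let $J$ be the set of tuples $(F;a_1,\dots,a_t)$, where the $a_i$ are candidates over one point of $\Theta$ which satisfy the condition and have pairwise no point in common. The conditions at the $a_i$ are independent, so $\dim J\leq\dim\Pi+\dim\Theta$. For $F$ in a dense open subset of $\Pi$, the fibre $J_F$ therefore has dimension less than $t$.

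If infinitely many candidates over one point of $\Theta$ satisfied the condition, they would contain a curve. General $t$-tuples of points of this curve would give $\dim J_F\geq t$, a contradiction. In the case of pairs, we use here that by (G1) a pair shares a point with only finitely many others. Finally, a dense open subset of $\Pi$ has a point over every infinite field and over every sufficiently large finite field.
\end{proof}

\subsection{Transport of classes}

Let $\Omega$, $Z$ and $\Gamma$ satisfy the first part of Lemma \ref{lem:general}, and let $T\subset Z$ be any closed subset. Let $\Gamma^\circ\subset\Gamma$ be the open subset where $\lambda\neq\infty$, where $b,b'\in B$, and where $p|_\Gamma$ is \'etale.

Put $Z'=p(\tilde Z)$. Let $T'\subset Z'$ be the set of points whose fibre in $\tilde Z$ either has more than one point, or meets $\tilde T$, or is not contained in $S\times\Gamma^\circ$. The last two conditions are closed because $p$ is proper. Where both fail, $\tilde Z$ is finite and unramified over the target, so the first condition is closed there. Thus $T'$ is closed. We use subscripts $0$ and $1$ for restriction to $\lambda=0$ and $\lambda=1$, and we set
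\[
T''=T'_0\cup(Z'_0\setminus Z).
\]
The complexes $E_{Z'}$ and $E_{T'}$ are formed over $S\times\A^1$.

\begin{lem}\label{lem:transport}
There is a map of complexes $h:E_Z/E_T\to E_{Z'}/E_{T'}$ with the following properties.
\begin{enumerate}
\item For fixed $\Gamma$, it commutes with pull-back in $S$ and with enlargement of $(Z,T)$.
\item The set $T''$ is closed and contains $T$, and $h(\alpha)_0=\alpha$ away from $T''$.
\item Let $(s,b)$ be a geometric point of $S\times\bar B$. Up to finite subsets of $P$, we have $Z'_{s,\lambda,b}=\emptyset$ for $\lambda\neq0$, $Z'_{s,0,b}=Z_{s,b}$, and $T''_{s,b}\subset T_{s,b}\cup(Z_{s,b}\setminus\Omega_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=(S\times\A^1\times B\times U)\setminus T'$ and $V'=p^{-1}(V)\cap(S\times\Gamma^\circ)$. Then $V'$ is \'etale over $V$ and contains $\tilde Z\cap p^{-1}(V)$. The latter, with its reduced structure, is proper, unramified and universally injective over $V$. It thus maps isomorphically onto $Z'\cap V$.

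By Nisnevich excision, sections of $E$ on $V$ with support in $Z'$ are the same as sections on $V'$ with support in $\tilde Z$. The map $q$ sends $V'$ to $(S\times B\times U)\setminus T$, and both $p$ and $q$ are morphisms over $U$. We define $h(\alpha)$ as the unique section such that $p^*h(\alpha)=q^*\alpha$ near $\tilde Z\cap V'$. This characterization gives (1).

The subscheme $\Dg$ is a section of $p$ over $\lambda=0$, so it is open and closed in the fibre of $\Gamma^\circ$ over $\lambda=0$. Hence $Z\setminus T'_0$ is open and closed in $Z'_0\setminus T'_0$, and $T''$ is closed. Clearly $T\subset T'_0$. Since $p=q$ on $\Dg$, we get (2).

By (G1), the points of $\tilde Z\setminus\Dg$ over $(s,\lambda,b)$ have finite image in $P$. Away from this image, only points of $\Dg$ contribute to $Z'$ and $T'$. Such a point lies in $\Gamma^\circ$ as soon as it lies in $\Omega$. This gives (3).
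\end{proof}

\subsection{Equidimensional supports}

Let $\rho$ be a morphism from $P$ to a $k$-scheme. We call a closed subset of a product with $P$ \emph{$\rho$-finite} over the other factor if each of its fibres has finite image under $\rho$.

\begin{defin}
Let $\cE^\rho_B(S)$ be the union of the complexes $E_Z$, where $Z\subset S\times\bar B\times P$ has fibres over $S$ of dimension at most $m$ and is $\rho$-finite over $S\times B$. We write $\cE^{\mathrm{fin}}_B$ when $\rho$ is the identity. We write $\cE_B$ when $\rho$ is the structure morphism, in which case the second condition is empty.
\end{defin}

These are complexes of presheaves in $S$, and $\cE^{\mathrm{fin}}_B\subset\cE^\rho_B\subset\cE_B$.

\begin{prop}\label{prop:moving}
The inclusions $\Cs\cE^{\mathrm{fin}}_B(k)\subset\Cs\cE^\rho_B(k)\subset\Cs\cE_B(k)$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
It suffices to treat the first inclusion for every $\rho$. Let $\cS_i(S)$ be the set of supports allowed in $\cE^\rho_B(S)$ whose intersection with $S\times(\Omega_1\cup\dots\cup\Omega_i)$ is quasi-finite over $S\times B$. These sets define a filtration
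\[
\cE^\rho_B=\cE_0\supset\cE_1\supset\dots\supset\cE_r=\cE^{\mathrm{fin}}_B.
\]
We must show that $\Cs G(k)$ is acyclic for $G=\HH^j(\cE_{i-1}/\cE_i)$. We have $G(S)=\varinjlim \HH^j(E_Z/E_T)$, over the pairs $T\subset Z$ with $Z\in\cS_{i-1}(S)$ and $T\in\cS_i(S)$.

Let $\alpha\in G(\Delta^n)$ have all faces zero. Choose a pair $(Z,T)$ on which $\alpha$ is defined. For each face, choose a larger pair on which that face of $\alpha$ vanishes. Apply Lemma \ref{lem:general} to $\Omega_i$ and to the disjoint union of these finitely many families.

For each of these pairs, Lemma \ref{lem:transport}(3) shows that $Z'\in\cS_{i-1}(S\times\A^1)$, that $T'\in\cS_i(S\times\A^1)$, and that $Z'_1$ and $T''$ belong to $\cS_i(S)$. The dimension bound holds because a fibre of $Z'$ over $S\times\A^1$ lies in the union of $Z_s$ and a set which is quasi-finite over $\bar B$.

By Lemma \ref{lem:transport}(1) and (2), the element $h(\alpha)\in G(\Delta^n\times\A^1)$ has all faces zero, restricts to $\alpha$ at $0$, and restricts to zero at $1$. The two restrictions $\Cs G(\A^1)\to\Cs G(k)$ are chain homotopic \cite[Lemma 2.18]{MVW}. Hence $\alpha$ is a boundary.

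If $k$ is finite, this shows that $\alpha$ becomes a boundary over every large finite extension $k'$. The image of a member of $\cS_i(S_{k'})$ belongs to $\cS_i(S)$, so there are natural transfers $G(S_{k'})\to G(S)$. The transfer argument finishes the proof.
\end{proof}

\section{Correspondences to proper schemes}\label{sec:proper}

In this section and the next, $X$ is proper and $Y$ is dense open in a projective scheme $\bar Y$.

Choose an affine open cover $U_1,\dots,U_s$ of $X$, and put $X_i=X\setminus(U_1\cup\dots\cup U_i)$. For each $i$, there is a projective scheme $P_i\supset U_i$ and a morphism $\rho_i:P_i\to X$ extending the inclusion. Indeed, take any projective closure of $U_i$. The closure of the graph of its rational map to $X$ is dominated by a blow-up with centre outside $U_i$ \cite[I, 5.7.12]{RG}. We apply Section \ref{sec:moving} to
\[
(X',U,P,\rho)=(X_{i-1},U_i,P_i,\rho_i),
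\]
and call such a quadruple a \emph{stratum}. If $X$ is projective, one may instead use the single stratum $(X,X,X,\mathrm{id})$.

\begin{prop}\label{prop:proper}
The map $\RR^i_X(Y)\to \HH^{d+i}(Y\times X,\bM)$ is surjective for $i=0$ and bijective for $i\geq1$.
\end{prop}

\begin{proof}
By the localization sequence, it suffices to show that
\[
\varinjlim_{T_0}\HH^j((Y\times X)\setminus T_0,\bM)=0\qquad\text{for } j\geq d,
\]
where $T_0$ runs through the closed subsets finite over $Y$. Filtering by supports over the $X_i$, we reduce to the following statement for each stratum: every class $\beta\in \HH^jE((Y\times U)\setminus T_0)$ vanishes after enlarging $T_0$.

Take $B=Y$. We prove the following assertion by induction on $l=0,\dots,r$.
\begin{quote}
After enlarging $T_0$, the class $\beta$ vanishes away from a closed subset $Z\subset\bar Y\times P$ of dimension at most $m$ such that $(Z\cap(\Omega_1\cup\dots\cup\Omega_l))\setminus\rho^{-1}T_0$ is quasi-finite over $Y$.
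\end{quote}
For $l=0$ this is (M1). For $l=r$, the union of $T_0$ and the image of $Z\cap(Y\times P)$ in $Y\times X$ is finite over $Y$, which proves the proposition.

Suppose the assertion holds for $l-1$. For each component of $Z$ which maps to a point $x\in P$, add $Y\times\{\rho(x)\}$ to $T_0$. Then replace $Z$ by the closure of its intersection with $(Y\times U)\setminus T_0$. Now no component of $Z$ maps to a point. Let $T$ be the complement in $Z$ of its dense open subset $Z\cap((Y\times P)\setminus\rho^{-1}T_0)$. Then $\dim T<m$, and $\beta$ comes from a class $\alpha\in \HH^j(E_Z/E_T)$.

Choose $\Gamma$ satisfying (G1) and (G2) for $\Omega=\Omega_l$. Let $\mathrm{pr}$ be the projection which forgets $\lambda\in\PP^1$, and consider the closed subset
\[
Z^+=\mathrm{pr}(T')\cup T''\cup Z'_1\subset\bar Y\times P.
\]
Put $V_1=(Y\times U)\setminus Z^+$. Then $h(\alpha)$ defines a class on $\A^1\times V_1$ which restricts to the image of $\alpha$ at $0$ and to zero at $1$. By homotopy invariance, $\beta$ vanishes away from $Z^+$.

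Let $y$ be a geometric point of $Y$. By (G2), $T'$ has finitely many points over $y$ with $\lambda\neq0,\infty$. By (G1), the same is true for $\lambda=\infty$. With Lemma \ref{lem:transport}(3), this gives
\[
Z^+_y\subset T_y\cup(Z_y\setminus\Omega_{l,y})\cup(\text{a finite set}).
\]
Since $T_y\subset(\rho^{-1}T_0)_y$, the closure of $Z^+\cap(Y\times P)$ satisfies the assertion for $l$.

If $k$ is finite, the finitely many choices of $\Gamma$ can be made over an extension of $3$-power degree, and also over one of $5$-power degree. We conclude by the transfer argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The exact sequence in (1) follows from \eqref{eq:five} and Proposition \ref{prop:proper}. Its connecting map factors as
\[
\Cor(Y,X)\to\CH^d(Y\times X)\to \HH^{d+1}(Y\times X,\bI^{d+1}(\omega_X)).
\]
The first map is onto, again by Proposition \ref{prop:proper}. The kernel of the second is the image of the Chow-Witt group. This proves (1).

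By \eqref{eq:five}, $\Ob(-,X)$ is the kernel of a map between two presheaves $\RR^1_X$. These are homotopy invariant in both cases of (2), by Propositions \ref{prop:proper} and \ref{prop:affine}. The cokernel of $\tc(X)(Y\times\Delta^\bullet)\to\Ztr(X)(Y\times\Delta^\bullet)$ is therefore the constant simplicial group $\Ob(Y,X)$. The long exact sequence in (2) follows. Part (3) follows from the affine case of (2) and Proposition \ref{prop:local}.
\end{proof}

\section{Zariski descent}\label{sec:descent}

A support which is finite over $\Delta^l\times Y$ may acquire large fibres over $\Delta^l$ when we take its closure. Proposition \ref{prop:moving} then does not apply to it. We remedy this by subdividing $\Delta^l$ at a variable centre, which becomes part of the scheme $B$.

\subsection{Toric subdivisions}

Let $\sigma\subset\mathbb R^n_{\geq0}$ be a cone generated by a basis $u_1,\dots,u_n$ of $\Z^n$. Let $\mu_\sigma:\A^n\to\A^n$ be the monomial map whose $i$-th coordinate is $\prod_jx_j^{u_{ji}}$, and put $\det\sigma=\det(u_1,\dots,u_n)$. Products of points of $\A^n$ are taken coordinatewise.

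\begin{lem}\label{lem:flatten}
Let $V$ be projective, and let $T\subset\A^n\times V$ be constructible, with fibres over $\A^n$ of dimension at most $m$. There is a unimodular fan $\Sigma$ with support $\mathbb R^n_{\geq0}$ with the following property. For every maximal cone $\sigma$, the closure of
\[
\{(x,g,z)\in\A^n\times\A^n\times V:\ (g\,\mu_\sigma(x),z)\in T\}
\]
in $\A^n\times(\PP^1)^n\times V$ has fibres of dimension at most $n+m$ over the first factor.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $t_I$ be obtained from $t$ by setting the coordinates outside $I$ to zero. Put
\[
T^+=\{(t,z)\in\gm^n\times V:\ (t_I,z)\in T\text{ for some }I\}.
\]
Its closure $\bar T$ in $(\PP^1)^n\times V$ has dimension at most $n+m$.

Consider the orbit map $t\mapsto t^{-1}\bar T$ from $\gm^n$ to the Hilbert scheme of $(\PP^1)^n\times V$. In an equivariant projective embedding and a basis of weight vectors, it has the form $t\mapsto[a_0t^{w_0}:\dots:a_Nt^{w_N}]$. Choose $\Sigma$ unimodular and so fine that the linear forms $w_i$ are totally ordered on each cone. The composite of the orbit map with $\mu_\sigma$ then extends to $\A^n$. We obtain a flat family $\mathcal Z\subset\A^n\times(\PP^1)^n\times V$ whose fibre over $x\in\gm^n$ is $\mu_\sigma(x)^{-1}\bar T$. All its fibres have dimension at most $n+m$.

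It remains to see that $\mathcal Z$ contains the given set. Let $(x,g,z)$ be a geometric point of that set. Put $t=g\mu_\sigma(x)$ and $I=\{i:t_i\neq0\}$. The pairs $(x',g')$ with $g'_i\mu_\sigma(x')_i=t_i$ for all $i\in I$ form a variety isomorphic to an open subset of an affine space. On its dense open subset where no coordinate vanishes, $(g'\mu_\sigma(x'),z)\in T^+$, so $(x',g',z)\in\mathcal Z$. As $\mathcal Z$ is closed, $(x,g,z)\in\mathcal Z$.
\end{proof}

For a presheaf $G$, let $\mathrm N_lG=\bigcap_{i<l}\ker d_i\subset G(\Delta^l)$ be the normalized complex, and let $\mathrm N_{\leq n}G$ be its subcomplex of terms of degree at most $n$.

\begin{lem}\label{lem:subdivide}
Let $V$ be projective. For $0\leq l\leq n$, let $T_l\subset\Delta^l\times V$ be constructible, with fibres over $\Delta^l$ of dimension at most $m$. There are $\Z$-linear combinations $\zeta_l$ of morphisms $\psi:\Delta^l\times\A^n\to\Delta^l$ such that:
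\begin{enumerate}
\item for each $\psi$ occurring in $\zeta_l$, the closure of $\psi^{-1}(T_l)$ in $\Delta^l\times(\PP^1)^n\times V$ has fibres over $\Delta^l$ of dimension at most $n+m$;
\item the maps $\zeta_l^*$ form a chain map $\mathrm N_{\leq n}G\to\Cs G(\A^n)$ which is homotopic to the pull-back, naturally in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the coordinate on $\A^n$. Define $\kappa_l:\A^l\to\Delta^l$ by the barycentric coordinates $(1-t_i)t_{i+1}\cdots t_l$ for $0\leq i\leq l$, where $t_0=0$. For $1\leq i\leq l$, it sends $\{t_i=0\}$ into face $0$ and $\{t_i=1\}$ into face $i$. Moreover $\kappa_l(t,1)=\delta_l\kappa_{l-1}(t)$, where $\delta_l$ is the inclusion of face $l$. For $v\in\{0,1\}^l$, put
\[
\phi_v(t)=\bigl(v_i+(c_i-v_i)t_i\bigr)_{1\leq i\leq l}.
\]

Apply Lemma \ref{lem:flatten} to the set of $(t,z)$ such that $(\kappa_l(v+(t_1,\dots,t_l)),z)\in T_l$ for some $l$ and $v$. Call the resulting fan $\Sigma_n$. Inductively, let $\Sigma_{l-1}$ consist of the images in $\mathbb R^{l-1}$ of the cones of $\Sigma_l$ which contain the last basis vector $e_l$. It is a unimodular fan with support $\mathbb R^{l-1}_{\geq0}$. If $\sigma$ has $u_l=e_l$ and image $\sigma'$, then
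\begin{equation}\label{eq:star}
\mu_\sigma(x,0)=(\mu_{\sigma'}(x),0).
\end{equation}

For a permutation $\pi$, let $\varepsilon_\pi:\Delta^l\to\A^l$ be the affine simplex with vertices $0$, $e_{\pi(1)}$, $e_{\pi(1)}+e_{\pi(2)}$, and so on. For a morphism $f$ defined on $\A^l$, put $[f]=\sum_\pi\operatorname{sgn}(\pi)f\varepsilon_\pi$. This chain is alternating in the coordinates, and
\[
\partial[f]=\sum_j(-1)^{j-1}\bigl([f|_{x_j=1}]-[f|_{x_j=0}]\bigr).
\]
Summing over $v\in\{0,1\}^l$ and the maximal cones $\sigma$ of $\Sigma_l$, we define
\[
\zeta_l=(-1)^l\sum_{v,\sigma}(-1)^{v_1+\dots+v_l}\det(\sigma)\,[\kappa_l\phi_v\mu_\sigma].
\]
Each term is independent of the order of the generators of $\sigma$. Assertion (1) follows from Lemma \ref{lem:flatten} and \eqref{eq:star}, by the base change $x=(\varepsilon_\pi(\cdot),0)$ and the translation $g=c-(v,0)$.

We turn to (2). Let $P_l$ be the free abelian presheaf on $\Delta^l$, modulo the morphisms which factor through a face $i<l$. Then $\mathrm N_lG=\operatorname{Hom}(P_l,G)$. The last face gives maps $\delta_l:P_{l-1}\to P_l$ with $\delta_l\delta_{l-1}=0$. We claim that
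\begin{equation}\label{eq:boundary}
\partial\zeta_l=(-1)^l\delta_l\zeta_{l-1}\quad\text{in }\Cs P_l(\A^n).
\end{equation}

A face $x_j=1$ corresponds to a facet of $\sigma$. Interior facets cancel in pairs. On a boundary facet, some coordinate $t_i$ of $\mu_\sigma$ equals $1$, and the terms with $v_i=0$ and $v_i=1$ cancel. On a face $x_j=0$ with $u_j\neq e_l$, some $t_i$ with $i<l$ vanishes. Then $\phi_v(t)_i\in\{0,1\}$, so the term is zero in $P_l$. There remain the faces $x_l=0$ of the cones with $u_l=e_l$. The terms with $v_l=0$ are zero in $P_l$, and by \eqref{eq:star} those with $v_l=1$ give \eqref{eq:boundary}.

The identity simplices $\iota_l$ also satisfy \eqref{eq:boundary}, and $\zeta_0=\iota_0$. For $l\geq1$ the complex $\Cs P_l(\A^n)$ is acyclic, by the linear contraction of $\Delta^l$ onto its last vertex. Starting from $\eta_0=0$, we can therefore choose inductively $\eta_l\in \mathrm C_{l+1}P_l(\A^n)$ such that
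\[
\zeta_l-\iota_l=\partial\eta_l+(-1)^l\delta_l\eta_{l-1}.
\]
The maps $\eta_l^*$ form the required homotopy.
\end{proof}

\subsection{The Mayer-Vietoris property}

\begin{prop}\label{prop:MV}
For every open cover $Y=Y_1\cup Y_2$, the total complex of
\[
\Cs\cC(Y)\to\Cs\cC(Y_1)\oplus\Cs\cC(Y_2)\to\Cs\cC(Y_1\cap Y_2)
\]
is acyclic.
\end{prop}

\begin{proof}
Filter $\cC$ by supports over the $X_i$. Since $\cI$ is flasque, the graded piece of a stratum is
\[
\cC^\rho(S)=\bigcup_Z\Gamma_Z(S\times U,E),
\]
where $Z$ runs through the closed subsets of $S\times P$ which are $\rho$-finite over $S$. Indeed, the image in $S\times X$ of such a $Z$ is finite over $S$, and the preimage of a subset finite over $S$ is $\rho$-finite. So it suffices to treat $\cC^\rho$.

We may assume that $Y_1$ and $Y_2$ are nonempty. Let $W$ run through $Y$, $Y_1$, $Y_2$ and $Y_1\cap Y_2$. Let $K(S)$ be the Mayer-Vietoris total complex of the $\cC^\rho(S\times W)$. A class of $\Cs K(k)$ is represented, for some $n$, by a cocycle $a$ in the total complex of $\mathrm N_{\leq n}K$.

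Let $K'(S)\subset K(S\times\A^n)$ be the total complex of the $\cE^\rho_{\A^n\times W}(S)$. In all four cases we use the compactification $\bar B=(\PP^1)^n\times\bar Y$. By Proposition \ref{prop:moving}, $\Cs K'(k)$ is quasi-isomorphic to the analogous complex built from the $\cE_{\A^n\times W}$. The supports allowed in $\cE_{\A^n\times W}$ do not depend on $W$. As $E$ is flasque, their Mayer-Vietoris sequence is short exact. Thus $\Cs K'(k)$ is acyclic.

The cocycle $a$ has finitely many components. Let $T_l\subset\Delta^l\times Y\times U$ be the union of the supports of those of simplicial degree $l$. It is quasi-finite over $\Delta^l\times Y$, so Lemma \ref{lem:subdivide} applies with $V=\bar Y\times P$. Pull-backs of $\rho$-finite sets are $\rho$-finite. Hence part (1) of that lemma shows that $\zeta^*a$ lies in $\Cs K'(k)$, where it is a coboundary. By part (2), the pull-back of $a$ to $\Cs K(\A^n)$ is a coboundary. Restricting to $0\in\A^n$, we see that $a$ is a coboundary.
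\end{proof}

\section{Motivic cohomology}\label{sec:motivic}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of (1)]
Proposition \ref{prop:MV} applies to every open subscheme of $Y$. By the theorem of Brown and Gersten \cite{BG}, $\Cs\cC(Y)$ computes the Zariski hypercohomology of $\Cs\cC$.

Let $\mathcal Q=\tau^{\geq1}(\cC[d])$. Its cohomology presheaves $\RR^i_X$, for $i\geq1$, are homotopy invariant on quasi-projective schemes by Proposition \ref{prop:proper}. So on such schemes there is an exact triangle of complexes of presheaves
\[
\Cs F(X)\to\Cs\cC[d]\to\mathcal Q.
\]
The first map induces an isomorphism on the cohomology of global sections in degrees at most $0$. By Proposition \ref{prop:local}, it is also a Zariski-local quasi-isomorphism. The assertion follows.
\end{proof}

\begin{proof}[Proof of (2)]
The map $\tCor(Y,X)\to\tCH^d(Y\times X,\omega_X)$ is onto by Proposition \ref{prop:proper}, and it factors through $\A^1$-homotopy. Let $\alpha$ be in its kernel. Use the stratum $(X,X,X,\mathrm{id})$ and $B=Y$. Then $\alpha$ defines a class in $\HH^d\Cs\cE^{\mathrm{fin}}_Y(k)$. This group maps to $\HH^d\Cs\cC(Y)=\HH_0\Cs\tc(X)(Y)$. By Proposition \ref{prop:moving}, it suffices to show that $\alpha$ vanishes in $\HH^d\Cs\cE_Y(k)$.

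By (M1), $\alpha$ is the boundary of a sum of elements $[u]\gamma$. Here $w\in Y\times X$ is a point of codimension $d-1$, $u\in k(w)^\times$, and $\gamma$ lies in a twist of $\KMW_0(k(w))$. Using the relation $[u]=[uu']-[u']\langle u\rangle$, we may assume that $u$ is transcendental over $k$.

Let $W$ be the closure of $w$. Choose an open neighbourhood $V$ of $w$ on which $u$ lifts to a unit and $\gamma$ defines a class of degree $d-1$ with support in $W$. The product $[1+\lambda(u-1)]\gamma$ is defined on the open subset of $\A^1\times V$ where $1+\lambda(u-1)\neq0$. Its boundary is a class of degree $d$ on $\A^1\times Y\times X$. This class restricts to zero at $\lambda=0$ and to the boundary of $[u]\gamma$ at $\lambda=1$.

Its support lies in the union of $\A^1\times(W\setminus V)$ and the closure of the graph of $1/(1-u)$ on $W$. Each component of this union has dimension at most $m+1$ and dominates $\A^1$. Its closure in $\A^1\times\bar Y\times X$ therefore has fibres of dimension at most $m$. Thus the class lies in $\HH^d\cE_Y(\A^1)$, and $\alpha$ is null-homotopic there.
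\end{proof}

\begin{proof}[Proof of (3)]
We use the following consequence of the work of D\'eglise and Fasel \cite{DF}; see \cite[\S3]{BF}. Let $k$ be infinite, perfect and of characteristic not $2$. If a presheaf with MW-transfers $G$ has zero Nisnevich sheafification, then $\Cs G$ is acyclic on every semi-localization of a smooth scheme.

For any smooth $X$, the standard cover of $\PP^1$ gives an exact sequence of presheaves with MW-transfers
\[
0\to F(X\times\gm)\to F(X\times\A^1)^2\to F(X\times\PP^1)\to G\to0.
\]
Exactness on the left and in the middle is seen on supports. A scheme which is finite over a henselian local scheme is a disjoint union of local schemes, and each of these lies over one of the two charts. Hence $G$ has zero Nisnevich sheafification, and $\Cs G$ is Zariski-locally acyclic. If $k$ is finite, apply this over the unions of its extensions of $3$-power and of $5$-power degree, and use the transfer argument.

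Point the curves at $1$. The reduced part of $\Cs F(X\times\A^1)$ is contractible. Treating one factor at a time, we get Zariski-local quasi-isomorphisms
\[
\Cs F((\PP^1)^{\wedge q})\simeq\Cs F(\gm^{\wedge q})[q],
\]
compatible with the maps $\Ic\to\tc\to\Ztr$. Now apply (1) to $X=(\PP^1)^q$ and pass to the direct summand.
\end{proof}

\subsection{Counterexamples}\label{sec:examples}

Take $k=\mathbb C$. Recall from \cite[\S4.3]{CF} the hyperbolic map $\Ztr(X)\to\tc(X)$. Its composite with the forgetful map is multiplication by $2$.

\begin{exem}
Theorem \ref{thm:A}(2) fails for $Y=\PP^2$ and $X=\PP^1\times\A^1$. Let $\alpha\in\Cor(\PP^2,\PP^1)$ be the zero locus of the universal binary quadratic form. Its class modulo $2$ is the hyperplane class $h$ of $\PP^2$, and $\mathrm{Sq}^2h=h^2\neq0$. Since $\omega_{\PP^1}$ is a square, $\mathrm{Sq}^2$ kills the image of the Chow-Witt group \cite{Fa}. So $\alpha$ does not lift.

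The correspondence $\alpha\times[0]-\alpha\times[1]\in\Cor(\PP^2,\PP^1\times\A^1)$ is null-homotopic, but it does not lift either. Indeed, the support of a lift is proper, so it lies over finitely many points of $\A^1$. The part over $0$ would push forward to a lift of $\alpha$.
\end{exem}

\begin{exem}
Theorem \ref{thm:B} fails if $Y$ is not quasi-projective. Let $Y$ be a smooth proper toric threefold with no nontrivial nef line bundle \cite{FP}. A divisor in $Y\times\PP^1$ which is finite over $Y$ is the zero locus of a binary form whose coefficients generate a line bundle on $Y$. This bundle is nef, hence trivial. So the image of $\Cor(Y,\PP^1)$ in
\[
\mathbb H^0_{\mathrm{Zar}}(Y,\Cs\Ztr(\PP^1))=\CH^1(Y\times\PP^1)=\Z\oplus\operatorname{Pic}(Y)
\]
is $\Z$. The group $\operatorname{Pic}(Y)$ is free of positive rank. The hyperbolic class of a nontrivial line bundle is therefore not represented by a finite MW-correspondence.
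\end{exem}

The last example uses the obstruction of Atiyah and Hirzebruch \cite{AH}.

\begin{prop}
There is a smooth affine complex variety $Y$ such that the map $\HH^3(\tilde\Z(3)(Y))\to \HH^{3,3}_{\mathrm{MW}}(Y,\Z)$ is not surjective.
\end{prop}

\begin{proof}
Let $\mu_3$ act on the quadric $\sum_{i=1}^4u_iv_i=1$ with weight $1$ on the $u_i$ and weight $-1$ on the $v_i$. Let $L$ be the quotient and put $Y=L\times L$. The space $L(\mathbb C)$ has the homotopy type of a lens space of dimension $7$. Its cohomology modulo $3$ is $\Lambda(x)\otimes\mathbb F_3[y]/(y^4)$, where $y$ is the Bockstein of $x$. The class $x$ comes from $\HH^{1,1}(L,\Z/3)$.

Let $\tau$ generate $\HH^{0,1}(\mathbb C,\Z/3)$, and let $\xi\in \HH^{3,3}(Y,\Z)$ be the integral Bockstein of $\tau x_1x_2$. Up to sign, its image in $\HH^3(Y(\mathbb C),\mathbb F_3)$ is $y_1x_2-x_1y_2$. The Milnor operation $Q_1$ sends this class to $\pm(y_1y_2^3-y_1^3y_2)\neq0$.

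On the other hand, let $T\subset Y\times\gm^3$ be an elementary correspondence and let $T'\to T$ be a resolution. Write $\pi:T'\to Y$ and $u:T'\to\gm^3$ for the projections. The class of $T$ in $\HH^3(Y(\mathbb C),\mathbb F_3)$ is $\pi_*u^*\nu$, where $\nu$ generates $\HH^3((\mathbb C^\times)^3,\mathbb F_3)$. The operation $Q_1$ kills $\nu$. It also kills Thom classes of complex bundles, so it commutes with $\pi_*$. Hence $2\xi$ is not the class of a finite correspondence, and the hyperbolic class of $\xi$ is not the class of a finite MW-correspondence.
\end{proof}

\end{document}
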